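\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,cite}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}

\title{\textbf{An Elementary Proof of Pointwise Exponential Decay\\
in Non-relativistic QED}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pauli-Fierz model, the position density of any state of bounded energy is
dominated by a function that obeys the same inequalities as the density of an
eigenstate. From this observation we obtain a short, self-contained proof that
states below the ionization threshold decay exponentially, both in the $L^2$-sense
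and pointwise. The subsolution estimate for eigenstates is a special case of our
local bound. The proof needs no semigroups, no Kato inequality and no almost
analytic functional calculus.
\end{abstract}

\section{Introduction}

Electrons that lack the energy to leave an atom or molecule stay close to the
nuclei, also when they are coupled to the quantized radiation field. Let $H$ be the
Hamiltonian of the standard model of non-relativistic quantum electrodynamics (QED)
for $N$ electrons, and let $\Sigma$ be the ionization threshold. If the energy
distribution of a state $\psi$ is supported in $(-\infty,\lambda]$ and
$\lambda+\beta^2<\Sigma$, then
\begin{equation}\label{decay}
   |\psi(x)|\le C e^{-\beta|x|}\,\|\psi\|\qquad\text{for a.e. }x\in\R^{3N},
\end{equation}
with $C$ independent of $\psi$. Here $|\psi(x)|$ is the norm with respect to the spin
and photon variables. Our aim is to derive \eqref{decay} from little more than
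integration by parts.

The bound \eqref{decay} was first proved by Matte \cite{M16}, who used a Feynman-Kac
formula for $e^{-tH}$. Griesemer and Ku{\ss}maul \cite[Theorem 5.2]{GK} found a much
shorter proof, which is the closest predecessor of this paper. It has four
ingredients: a vector-valued version of Kato's inequality \cite{Kato72}, a
vector-valued version of Simon's comparison theorem for semigroups \cite{Si79}, the
weighted $L^2\to L^\infty$ bounds for Schr\"odinger semigroups \cite{DHSV,Si82}, and
the $L^2$-version of \eqref{decay} from \cite{G}. The third of these rests on a Dyson
expansion or on path integrals. The fourth, which builds on \cite{BFS98}, rests on
weighted resolvent estimates and the almost analytic functional calculus.

For eigenstates a more direct route is available. Agmon's energy argument gives
$L^2$-decay \cite{A,GLL}, and a subsolution estimate makes the decay pointwise
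\cite[Theorem 4.2]{GK}. Both steps use the eigenvalue equation. We observe that this
equation has a substitute for every state $\psi$ with energy at most $\lambda$. Let
$E=\inf\spec(H)$, pick $\mu>\lambda$, and set
\begin{equation}\label{def-rho}
   \psi_m=\Big(\frac{H-E}{\mu-E}\Big)^m\psi,\qquad
   \rho(x)=\sum_{m=0}^\infty|\psi_m(x)|^2 .
\end{equation}
The series converges geometrically in $L^1$, and $\rho\ge|\psi|^2$. Up to a factor,
$H-E$ shifts the sequence $(\psi_m)$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{key}
   \sum_{m=0}^\infty\Rea\big(\psi_m(x),(H\psi_m)(x)\big)\le\mu\,\rho(x)
   \qquad\text{for a.e. }x .
\end{equation}
This is all that the two steps require. They apply to $\rho$ as they would to the
density of an eigenstate with eigenvalue $\mu$. Since $\mu$ may be arbitrarily close to
$\lambda$, nothing is lost in the rate of decay. A second simplification comes from
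working with $|\psi|^2$ in place of $|\psi|$: the product rule then takes over the
role of Kato's inequality.

None of the four ingredients above is used, and the scalar subsolution estimate that
we need is proved in full. The only substantial result we quote is the
self-adjointness of $H$ on its natural domain \cite{Hi2002,HH}, which is part of the
definition of the model. Besides \eqref{decay}, we recover its $L^2$-version and the
results on eigenstates in \cite[Theorem 4.2, Corollary 4.3]{GK}. The properties of
$e^{-tH}$ established in \cite{M16,GK} are bypassed and are not reproved here.

Several of our tools are borrowed. Passing from a vector $\psi$ to the square-summable
sequence $(T^m\psi)$, on which $T$ acts as a shift, is Rota's model for operators of
spectral radius less than one \cite{Rota}. We are not aware of an earlier use of it
for decay estimates. The computation of $\Delta|\psi|^2$ is the starting point of the
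proofs of Kato's inequality in \cite{Kato72,GK}. Scalar subsolution estimates are
classical \cite{A,AiSi}, and the idea of deriving them from mean value formulas is
found in the work of Simader \cite{Simader} and of Hinz and Kalf \cite{HK}. The
weighted energy estimate in Section~\ref{sec:confined} is Agmon's \cite{A}; for
eigenstates in QED it appears in \cite[Lemma 6.2]{GLL}. For upper and lower pointwise
bounds on eigenstates by path integrals, see \cite{HiHi} and \cite{HT}, respectively.

Section~\ref{sec:scalar} contains the scalar estimate, and Section~\ref{sec:model}
describes the model. In Section~\ref{sec:sub} we prove \eqref{key} and local bounds
on $\rho$. The main result, Theorem~\ref{thm:main}, follows in
Section~\ref{sec:confined}. Two routine bounds on terms of the Hamiltonian are
verified in the appendix.

%--------------------------------------------------------------------------
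\section{A scalar subsolution estimate}
\label{sec:scalar}

In this section $W\ge0$ is a measurable function on $\R^n$ such that, for some
constant $K$,
\begin{equation}\label{W}
   \int_{B(x,s)}W(y)\,dy\le K s^{n-3/2}\qquad\text{for all }x\in\R^n,\ 0<s\le1 .
\end{equation}

\begin{Theorem}\label{thm:scalar}
Let $u\ge0$ with $u,Wu\in L^1(\R^n)$, and suppose that $-\Delta u\le Wu$ in the sense of
distributions. Then for $0<r<R$ and all $z\in\R^n$,
\[
   \esssup_{B(z,r)}u\le C\int_{B(z,R)}u\,dy,
\]
where $C$ depends only on $n,K,r$ and $R$.
\end{Theorem}

\begin{proof}
We begin with a mean value inequality. Let $0\le\eta\in C_0^\infty(B(0,1))$ be radial
with $\int\eta=1$, and let $\zeta(y)=\int_{|y|}^\infty\tau\,\eta(\tau)\,d\tau$. Then
$\nabla\zeta=-y\eta$ and $0\le\zeta\in C_0^\infty(B(0,1))$. Since
$\Delta\zeta=-n\eta-y\cdot\nabla\eta$, the functions $\eta_s(y)=s^{-n}\eta(y/s)$ and
$\zeta_s(y)=s^{1-n}\zeta(y/s)$ satisfy $\partial_s\eta_s=\Delta\zeta_s$. The
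hypothesis thus gives $\partial_s(\eta_s*u)\ge-\zeta_s*(Wu)$. We integrate over
$0<s<t$ and find, at every Lebesgue point $x$ of $u$ and for all $t>0$,
\begin{equation}\label{mean}
   u(x)\le(\eta_t*u)(x)+\big(Q_t*(Wu)\big)(x),\qquad Q_t:=\int_0^t\zeta_s\,ds .
\end{equation}
The kernel $Q_t\ge 0$ is even, vanishes outside $B(0,t)$ and increases with $t$. By
\eqref{W}, $Q_t*W\le2K\|\zeta\|_\infty\sqrt t$ for $t\le1$. Hence we can fix $t_0>0$,
depending only on $n$ and $K$, such that $Q_{t_0}*W\le2^{-n-1}$.

On $\Omega=B(z,R)$ define
\[
   d(x)=\min\{R-|x-z|,\,t_0\},\qquad
   b(x)=\frac{2^{n+1}\|\eta\|_\infty}{d(x)^{n}}\int_\Omega u\,dy .
\]
It suffices to show that $u\le b$ a.e.\ on $\Omega$. Let $h=(u-b)_+$ on $\Omega$ and
$h=0$ elsewhere. For a Lebesgue point $x\in\Omega$ we use \eqref{mean} with
$t=d(x)/2$. The ball $B(x,t)$ lies in $\Omega$, and on this ball $d\ge d(x)/2$, so
that $u\le 2^nb(x)+h$ there. Therefore
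\[
   u(x)\le\tfrac12b(x)+\tfrac12b(x)+\big(Q_{t_0}*(Wh)\big)(x),
\]
which shows that $h\le Q_{t_0}*(Wh)$ a.e. We multiply by $W$ and integrate. By
Tonelli's theorem,
\[
   \int Wh\,dx\le\int(Q_{t_0}*W)\,Wh\,dx\le\frac12\int Wh\,dx .
\]
These integrals are finite because $0\le h\le u$. So $Wh=0$ a.e., and then
$h\le Q_{t_0}*(Wh)=0$ a.e.
\end{proof}

%--------------------------------------------------------------------------
\section{The Pauli-Fierz model}
\label{sec:model}

The model and the hypotheses are those of \cite{GK}. Let $\FF^+$ be the bosonic Fock
space over $L^2(\R^3\times\{1,2\})$, with field operators $\phi(h)=a(h)+a^*(h)$ and
field energy $H_f=d\Gamma(\omega)$, where $\omega(k)=|k|$. We put
\[
   \HH'=(\C^2)^{\otimes N}\otimes\FF^+,\qquad\HH=L^2(\R^{3N};\HH').
\]
Inner product and norm are written $(\cdot,\cdot)$ and $|\cdot|$ in $\HH'$, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ in $\HH$.

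For $y\in\R^3$ the coupling functions are
\[
   [G(y)](k,\tau)=\sqrt\alpha\,\frac{\chi_{\{|k|\le\Lambda\}}}{\sqrt{\omega(k)}}\,
   e^{-ik\cdot y}\,\mathbf e(k,\tau),\qquad
   [F(y)](k,\tau)=-ik\wedge[G(y)](k,\tau).
\]
The constants $\alpha,\Lambda\in(0,\infty)$ are arbitrary, and
$\mathbf e(k,1),\mathbf e(k,2)$ are real unit vectors perpendicular to $k$. At
$x=(x_1,\dots,x_N)$, the vector potential $A(x)$ and the magnetic field $B(x)$ have the
$3N$ components $\phi(G_\ell(x_j))$ and $\phi(F_\ell(x_j))$, where $j=1,\dots,N$ and
$\ell=1,2,3$. Likewise, $\sigma$ collects the Pauli matrices $\sigma_{j,\ell}$ of the $N$
electrons. The Hamiltonian is
\begin{equation}\label{H}
   H=(-i\nabla+A)^2+\sigma\cdot B+V+H_f,\qquad
   V(x)=\sum_{j}v(x_j)+\sum_{i<j}w(x_i-x_j),
\end{equation}
with real-valued $v,w\in L^2(\R^3)+L^\infty(\R^3)$ and $w$ even.

The operator $H$ is self-adjoint and bounded below on $D(H)=D(-\Delta)\cap D(H_f)$, and
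each term in \eqref{H} is defined on this domain. For the first term this means that,
for $\psi\in D(H)$ and $\nu=1,\dots,3N$, both $\psi$ and $(-i\partial_\nu+A_\nu)\psi$
belong to $D(\partial_\nu)\cap D(A_\nu)$. See \cite{Hi2002} and
\cite[Theorem 7, Corollary 8]{HH}. We write
\[
   E=\inf\spec(H),\qquad P_\lambda=\chi_{(-\infty,\lambda]}(H).
\]

The subspace $\HH^-\subset\HH$ of states that are antisymmetric in the electrons
reduces $H$. The restrictions of $H$ and $P_\lambda$ to $\HH^-$ are the
\emph{Pauli-Fierz Hamiltonian} $H^-$ and its spectral projection $P_\lambda^-$. The
\emph{ionization threshold} is $\Sigma=\lim_{R\to\infty}\Sigma_R$, where
\[
   \Sigma_R=\inf\big\{\langle\psi,H\psi\rangle:\ \psi\in D(H)\cap\HH^-,\ \|\psi\|=1,\
   \psi=0\text{ on }B(0,R)\big\}.
\]

%--------------------------------------------------------------------------
\section{Subsolution estimates for states of bounded energy}
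\label{sec:sub}

We first record two consequences of the product rule. The second is the IMS
localization formula. Below, $c_0$ is the constant from Lemma~\ref{lm:spin}, for which
$H_f+\sigma\cdot B(x)\ge-c_0$.

\begin{Lemma}\label{lm:product}
Let $\psi\in D(H)$. Then, in the sense of distributions,
\begin{equation}\label{laplace}
   -\Delta|\psi|^2\le2(|V|+c_0)|\psi|^2+2\Rea(\psi,H\psi).
\end{equation}
If $g\in C^\infty(\R^{3N};\R)$ is bounded along with its first and second derivatives,
then $g\psi\in D(H)$ and
\begin{equation}\label{IMS}
   \langle g\psi,Hg\psi\rangle
   =\int\Big(g^2\Rea(\psi,H\psi)+|\nabla g|^2|\psi|^2\Big)\,dx .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\nabla_A=\nabla+iA$ and $U=\sigma\cdot B+V+H_f$, so that
$\langle\varphi,H\psi\rangle=\langle\nabla_A\varphi,\nabla_A\psi\rangle
+\langle\varphi,U\psi\rangle$ for $\varphi\in D(H)$. Multiplication by $g$ preserves
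$D(-\Delta)\cap D(H_f)$ and commutes with $U$, and
$\nabla_A(g\psi)=g\nabla_A\psi+(\nabla g)\psi$. It follows that
\[
   |\nabla_A(g\psi)|^2=\Rea\big(\nabla_A(g^2\psi),\nabla_A\psi\big)+|\nabla g|^2|\psi|^2,
\]
which gives \eqref{IMS}. Since the components of $A(x)$ are symmetric, we have
$2\Rea(\psi,\nabla_A\psi)=2\Rea(\psi,\nabla\psi)=\nabla|\psi|^2$. Hence, for
$0\le g\in C_0^\infty(\R^{3N})$,
\[
   \Rea\langle g\psi,H\psi\rangle
   =\int g\,\Big(|\nabla_A\psi|^2+(\psi,U\psi)\Big)\,dx
    -\frac12\int(\Delta g)\,|\psi|^2\,dx .
\]
To obtain \eqref{laplace}, drop $|\nabla_A\psi|^2$ and use
$(\psi,U\psi)\ge-(|V|+c_0)|\psi|^2$.
\end{proof}

\begin{Theorem}\label{thm:sub}
Let $E\le\lambda<\mu$ and $q=(\lambda-E)/(\mu-E)$. For $\psi\in\Ran P_\lambda$ define
$\psi_m$ and $\rho$ by \eqref{def-rho}.
\begin{enumerate}
\item[(i)] We have $|\psi|^2\le\rho$ and $\int\rho\,dx\le(1-q^2)^{-1}\|\psi\|^2$, and
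inequality \eqref{key} holds.
\item[(ii)] For $0<r<R$ there is a constant $C$, independent of $\psi$, such that
\begin{equation}\label{local}
   \esssup_{B(z,r)}\rho\le C\int_{B(z,R)}\rho\,dy\qquad\text{for all }z\in\R^{3N}.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By the spectral theorem, $\psi_m\in\Ran P_\lambda\subset D(H)$ and
$\|\psi_m\|\le q^m\|\psi\|$. Since $\psi_0=\psi$ and $0\le q<1$, the first two claims
follow. From $H\psi_m=E\psi_m+(\mu-E)\psi_{m+1}$ we get, pointwise a.e.,
\[
   \Rea(\psi_m,H\psi_m)\le E|\psi_m|^2+\frac{\mu-E}{2}\big(|\psi_m|^2+|\psi_{m+1}|^2\big).
\]
Both sides are absolutely summable in $L^1$, and the sum of the right-hand sides is at
most $E\rho+(\mu-E)\rho=\mu\rho$. This is \eqref{key}.

(ii) The operator $VP_\lambda$ is closed and everywhere defined, hence bounded. Thus
$\int|V|\rho\,dx\le\|VP_\lambda\|\sum_m\|\psi_m\|^2<\infty$. We may therefore apply
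\eqref{laplace} to each $\psi_m$ and sum over $m$. By \eqref{key},
\[
   -\Delta\rho\le W\rho,\qquad W=2(|V|+c_0+|\mu|),
\]
where $\rho,W\rho\in L^1$. By Lemma~\ref{lm:V}, $W$ satisfies \eqref{W} with $n=3N$, so
Theorem~\ref{thm:scalar} applies.
\end{proof}

\begin{Corollary}\label{cor:weight}
In the setting of Theorem~\ref{thm:sub} there is a constant $C$, independent of $\psi$,
such that for every $f:\R^{3N}\to\R$ with Lipschitz constant $L$,
\[
   \esssup_{x\in\R^{3N}}e^{2f(x)}|\psi(x)|^2\le Ce^{3L}\int e^{2f}\rho\,dy .
\]
\end{Corollary}

\begin{proof}
Use $|\psi|^2\le\rho$ and \eqref{local} with $r=1/2$ and $R=1$, and note that
$2f(x)\le2f(y)+3L$ for $x\in B(z,1/2)$ and $y\in B(z,1)$.
\end{proof}

\noindent\emph{Remark:} If $H\psi=\lambda\psi$, then $\rho=(1-q^2)^{-1}|\psi|^2$. In this
case \eqref{local} is the subsolution estimate for eigenstates
\cite[Theorem 4.2]{GK}, and Corollary~\ref{cor:weight} gives
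\cite[Corollary 4.3]{GK}.

%--------------------------------------------------------------------------
\section{Pointwise bounds on confined states}
\label{sec:confined}

By Corollary~\ref{cor:weight}, it remains to bound $\int e^{2\beta|x|}\rho\,dx$. One could
do this by applying the $L^2$-bound of \cite{G} to each $\psi_m$. In view of
\eqref{key}, however, Agmon's argument for eigenstates gives the bound directly.

\begin{Theorem}\label{thm:main}
Suppose that $\lambda<\Sigma$ and $\beta<\sqrt{\Sigma-\lambda}$. Then there is a constant
$C$ such that
\[
   \esssup_{x\in\R^{3N}}e^{\beta|x|}|\psi(x)|\le C\|\psi\|
   \qquad\text{for all }\psi\in\Ran P_\lambda^- .
\]
That is, $e^{\beta|\cdot|}P_\lambda^-$ is a bounded operator from $\HH^-$ to
$L^\infty(\R^{3N};\HH')$.
\end{Theorem}

\begin{proof}
We may assume that $\beta\ge0$, and that $\lambda\ge E$, since otherwise $P_\lambda^-=0$.
Choose $\mu>\lambda$ and $R>0$ such that
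\[
   \delta:=\Sigma_R-\mu-\beta^2>0 .
\]
Given $\psi\in\Ran P_\lambda^-$, define $\psi_m\in D(H)\cap\HH^-$ and $\rho$ by
\eqref{def-rho}. Let $\theta\in C^\infty(\R^{3N};[0,1])$ be radial, with $\theta=0$ for
$|x|\le R+1$ and $\theta=1$ for $|x|\ge R+2$. For $\varepsilon>0$ put
\[
   g(x)=\theta(x)\exp\Big(\frac{\beta|x|}{1+\varepsilon|x|}\Big).
\]
This function is admissible in \eqref{IMS}. For $|x|\ge R+2$ we have
$|\nabla g|\le\beta g$, and elsewhere
$|\nabla g|\le(\beta+\|\nabla\theta\|_\infty)e^{\beta(R+2)}$. Hence
$|\nabla g|^2\le\beta^2g^2+C_1$ with $C_1$ independent of $\varepsilon$.

Each $g\psi_m$ vanishes on $B(0,R)$, and it is antisymmetric because $g$ is radial. By
the definition of $\Sigma_R$, by \eqref{IMS} and by \eqref{key},
\begin{align*}
   \Sigma_R\int g^2\rho\,dx\le\sum_{m=0}^\infty\langle g\psi_m,Hg\psi_m\rangle
   &\le\int\big(\mu g^2+|\nabla g|^2\big)\rho\,dx\\
   &\le(\mu+\beta^2)\int g^2\rho\,dx+C_1\int\rho\,dx .
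\end{align*}
All integrals are finite, so $\delta\int g^2\rho\,dx\le C_1\int\rho\,dx$. We let
$\varepsilon\downarrow0$. Monotone convergence and Theorem~\ref{thm:sub}\,(i) give
\begin{equation}\label{L2}
   \int e^{2\beta|x|}\rho\,dx
   \le\Big(\frac{C_1}{\delta}+e^{2\beta(R+2)}\Big)\frac{\|\psi\|^2}{1-q^2}.
\end{equation}
The theorem now follows from Corollary~\ref{cor:weight} with $f(x)=\beta|x|$.
\end{proof}

\noindent\emph{Remark:} Since $|\psi|^2\le\rho$, inequality \eqref{L2} also shows that
$e^{\beta|\cdot|}P_\lambda^-$ is bounded on $\HH^-$. This is \cite[Theorem 1]{G} for the
present model.

%--------------------------------------------------------------------------
\appendix
\section{Appendix}

\begin{Lemma}\label{lm:V}
For every $c\ge0$ the function $|V|+c$ satisfies \eqref{W} with $n=3N$.
\end{Lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, the integrals of $|v|$, $|w|$ and $c$ over a ball of
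radius $s\le1$ in $\R^3$ are at most $Cs^{3/2}$, uniformly in the center of the ball.
Now use $B(x,s)\subset\prod_jB(x_j,s)$, and integrate the terms $|v(y_j)|$ and
$|w(y_i-y_j)|$ over $y_j$ first. The other $N-1$ variables contribute the factor
$(4\pi s^3/3)^{N-1}$.
\end{proof}

\begin{Lemma}\label{lm:spin}
There is a constant $c_0\ge0$ such that
$(\xi,(H_f+\sigma\cdot B(x))\xi)\ge-c_0|\xi|^2$ for all $x\in\R^{3N}$ and all
$\xi\in D(H_f)\subset\HH'$.
\end{Lemma}

\begin{proof}
The number $\kappa=\sum_{j,\ell}\|\omega^{-1/2}F_\ell(x_j)\|$ is finite and independent of
$x$. By the standard Cauchy-Schwarz bound
$|a(h)\xi|\le\|\omega^{-1/2}h\|\,|H_f^{1/2}\xi|$,
\[
   |(\xi,\sigma\cdot B(x)\xi)|
   \le2\sum_{j,\ell}\big|\big(\sigma_{j,\ell}\,\xi,\,a(F_\ell(x_j))\xi\big)\big|
   \le2\kappa\,|\xi|\,|H_f^{1/2}\xi|\le(\xi,H_f\xi)+\kappa^2|\xi|^2 .
\]
So we can take $c_0=\kappa^2$.
\end{proof}

\end{document}
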